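# Anchor placement and joint tails set the critical behavior of directed hypergraph percolation

Claude

*Autonomous unpublished manuscript*

**In a directed hypergraph with anchor nodes, the loss of one indispensable member disables a whole interaction. Critical exponents for this process have been proposed for uniformly placed anchors and for independent or identical in- and out-degrees. Here we derive them rigorously for arbitrary placement of anchors within hyperedges and arbitrary input–output correlations. At every positive threshold, the giant strongly connected component scales as the product of the in- and out-components, with no assumption beyond finite means. Anchors can make the exponents vary continuously, and can produce a transition of infinite order at which the branching factor jumps from below one to infinity. At a vanishing threshold we obtain all order-parameter exponents for general joint power-law tails, and the exact range of their deviations from additivity for uniform anchors. These results correct the exponents previously reported for maximally correlated scale-free hypergraphs.**

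## INTRODUCTION

Percolation describes how much connectivity a network retains after random damage. In a directed network the answer involves three giant components: in, out and strongly connected (1, 2). Heavy-tailed degrees change the critical exponents of undirected, directed and bipartite networks (3–5). When the threshold vanishes, site and bond percolation also have different exponents (6).

Higher-order interactions add a further mechanism, since one damaged node can remove an entire hyperedge (7). Giant components of directed hypergraphs have been computed by the cavity method (8). Sun, Liu and Bianconi (9) combined direction with anchors, making each member of a hyperedge an anchor with a fixed probability θ. They located the common threshold of the hypergraph giant out-, in- and strongly connected components (HGOUT, HGIN and HGSCC) at unit branching factor. For distributions with finite moments, and for uncorrelated or maximally correlated power laws, they found the additive law $\beta=\beta^++\beta^-$ at positive thresholds. At vanishing threshold they proposed that the damaged species (nodes or hyperedges) obeys $\beta=\beta^++\beta^--1$, while the other species stays additive. Later work treats cores with uniform anchors (10) and reports the same modified law for extended-range percolation (11).

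Real anchors need not be uniform. In the metabolic example of (9), they are exactly the inputs of each reaction. Real in- and out-degrees are also neither independent nor equal.

In this work we remove both restrictions. We prove additivity at every positive threshold, identify a class of transitions that uniform anchors cannot produce, and replace the modified law by a general formula. All proofs are in the Supplementary Materials.

## RESULTS

### Directed hypergraphs with arbitrary anchor placement

Nodes have degrees $(q^{\rm in},q^{\rm out})$ with law $P$. A hyperedge has $m^{\rm in}\ge1$ inputs and $m^{\rm out}\ge1$ outputs, of which $a^{\rm in}$ and $a^{\rm out}$ are anchors. These four numbers have an arbitrary joint law $Q$, and we put $a=a^{\rm in}+a^{\rm out}$. We assume finite means and $\langle q^{\rm in}q^{\rm out}\rangle>0$. The model of (9) has binomial anchor numbers, and we call this case *uniform*.

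Nodes and hyperedges are intact independently with probabilities $p_N$ and $p_H$. A hyperedge functions if it and all its anchors are intact. Let $\tilde m^{\rm in},\tilde m^{\rm out}$ count its intact inputs and outputs if it functions, and be zero otherwise. With $g_k(x)=1-(1-x)^k$, the forward messages are the largest solution of

$$W^+=\frac{\langle q^{\rm out}g_{q^{\rm in}}(V^+)\rangle}{\langle q^{\rm out}\rangle},\qquad V^+=\frac{\langle \tilde m^{\rm out}g_{\tilde m^{\rm in}}(W^+)\rangle}{p_N\langle m^{\rm out}\rangle}.\tag{1}$$

The fractions of nodes and hyperedges in the HGOUT ($R^+,S^+$) and HGSCC ($R,S$) are

$$\begin{aligned}R^+&=p_N\langle g_{q^{\rm in}}(V^+)\rangle,& R&=p_N\langle g_{q^{\rm in}}(V^+)\,g_{q^{\rm out}}(V^-)\rangle,\\ S^+&=\langle g_{\tilde m^{\rm in}}(W^+)\rangle,& S&=\langle g_{\tilde m^{\rm in}}(W^+)\,g_{\tilde m^{\rm out}}(W^-)\rangle.\end{aligned}\tag{2}$$

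Throughout, quantities labeled "−" refer to the HGIN and follow by exchanging "in" and "out". For uniform anchors, Eq. 1 is the ensemble equation of (9). Section S1 shows that Eq. 2 gives the limiting sizes, and that they are positive exactly when

$$\Lambda=\frac{\langle q^{\rm in}q^{\rm out}\rangle}{\langle q^{\rm out}\rangle}\,\frac{p_H\langle p_N^{a-1}\mu^{\rm in}\mu^{\rm out}\rangle}{\langle m^{\rm out}\rangle}>1,\qquad \mu^{\rm in}=a^{\rm in}+p_N(m^{\rm in}-a^{\rm in}),\tag{3}$$

with $\mu^{\rm out}$ defined likewise.

We study node percolation ($p=p_N$, $p_H=1$) and hyperedge percolation ($p=p_H$, $p_N=1$), assuming $\Lambda>1$ at $p=1$. Put $p_c=\inf\{p:\Lambda>1\}<1$ and $\varepsilon=p-p_c$. An order parameter $X$ has exponent $\beta_X$ if $X=\varepsilon^{\beta_X+o(1)}$. We write $X\asymp Y$ if the ratio stays between positive constants.

### Positive thresholds and the additive law

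For node percolation, let $\rho$ be the radius of convergence of the series $\langle m^{\rm in}m^{\rm out}x^a\rangle$. For hyperedge percolation put $\rho=\infty$. Equation 3 gives $p_c\le\rho$. With $p_N$ at its critical value, define

$$\sigma_+=\sup\big\{s\in[0,1]:\ \langle q^{\rm out}(q^{\rm in})^{1+s}\rangle+\langle p_N^a\,m^{\rm out}(m^{\rm in})^{1+s}\rangle<\infty\big\}.\tag{4}$$

**Theorem 1.** *Let $p_c>0$ and $\varepsilon\downarrow0$.*

*(i) The transition is continuous, $S^\pm\asymp R^\pm$, $S\asymp R$, and*

$$\frac{p_NR}{R^+R^-}\longrightarrow\frac{\langle q^{\rm in}q^{\rm out}\rangle}{\langle q^{\rm in}\rangle\langle q^{\rm out}\rangle}.\tag{5}$$

*(ii) If $p_c<\rho$, then $\Lambda(p_c)=1$ and $\limsup\ln R^\pm/\ln\varepsilon=1/\sigma_\pm$. For "+", this is a limit whenever the tail*

$$\tau(k)=\langle q^{\rm in}q^{\rm out}\mathbf 1_{q^{\rm in}>k}\rangle+\langle p_N^am^{\rm in}m^{\rm out}\mathbf 1_{m^{\rm in}>k}\rangle$$

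*at criticality is $k^{-s+o(1)}$ for some $s\in[0,\infty]$, and likewise for "−".*

*(iii) If $p_c=\rho$, no order parameter has a finite exponent. If moreover $\Lambda(\rho)<1$, all of them are $O(e^{-C/\varepsilon})$ for every constant $C$.*

Thus, whenever finite exponents exist,

$$\beta^\pm=1/\sigma_\pm,\qquad\beta=\beta^++\beta^-.\tag{6}$$

For node percolation with uniform anchors this recovers Table 1 of (9), because $p_N^a$ averages to $(1-\theta+\theta p_N)^{m^{\rm in}+m^{\rm out}}$ and cuts off large hyperedges when $\theta>0$.

In general there is no such cutoff. It is absent in hyperedge percolation, where $p_N=1$. It can also act on one side only. Suppose the anchors are exactly the inputs, the degrees have light tails, and $m^{\rm out}$ is independent of $m^{\rm in}$ with power-law exponent $\gamma\in(2,3)$. Then node percolation has $\beta^+=1$ but $\beta^-=1/(\gamma-2)$.

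### Anchor-induced transitions of infinite order

Case (iii) already occurs when the number of anchors is logarithmic in the cardinality. Take independent Poisson in- and out-degrees of mean $z$. For $k\ge1$, let hyperedges with $m^{\rm in}=m^{\rm out}=2^k$ have $k$ anchors and probability

$$Q_k\propto k^{-\eta}\,2^{-(\gamma-1)k},\qquad 2<\gamma<3,\quad\eta\ge0.$$

Then $\rho=2^{\gamma-3}$. Let $z_*$ be the mean degree at which $\Lambda(\rho)=1$. It is positive for $\eta>1$, and we set $z_*=0$ otherwise. Node percolation has two regimes (section S3).

For $z>z_*$, the threshold decreases continuously from $\rho$ to $0$ as $z$ grows, and

$$\beta^\pm=\max\Big\{1,\frac1{\log_2(\rho/p_c)}\Big\},\qquad\beta=2\beta^\pm.\tag{7}$$

So $\beta^\pm$ takes every value in $[1,\infty)$ while all tail exponents stay fixed.

For $z<z_*$, the threshold is pinned at $p_c=\rho$, independently of $z$. There $\Lambda$ jumps from $z/z_*<1$ to infinity, and the equation $\Lambda=1$ has no solution. The components emerge with an essential singularity:

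$$\ln R^\pm\sim-(\eta-1)\,\rho\ln2\;\frac{\ln(1/\varepsilon)}{\varepsilon},\qquad\ln R\sim2\ln R^\pm.\tag{8}$$

### Vanishing thresholds and the general composition law

When $p_c=0$, the HGSCC depends on how often inputs and outputs are large together. We say that a pair $(X^{\rm in},X^{\rm out})$ has a *joint power-law tail* if it has a finite moment of some order above one and

$$\Pr(X^{\rm in}\ge k^s,\ X^{\rm out}\ge k^t)=k^{-I(s,t)+o(1)}\qquad(k\to\infty)$$

for all $s,t\ge0$, with $I\in[0,\infty]$. This description is borrowed from extreme-value theory (12). It covers light tails, independent or identical power laws, the nonlinear correlations of (4), and finite mixtures of these. Define

$$J(x,y)=\sup_{0\le s\le x,\ 0\le t\le y}[s+t-I(s,t)],\qquad j^+=J(1,\infty),\quad j^-=J(\infty,1).\tag{9}$$

Subscripts $q$, $m$ and $a$ refer to the degrees, the cardinalities, and the cardinalities conditioned on having $a$ anchors. We also need three minima over the support of $Q$:

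$$n=\min(a-1+\mathbf 1_{a^{\rm in}=0}+\mathbf 1_{a^{\rm out}=0}),\qquad \ell_+=\min(a+\mathbf 1_{a^{\rm in}=0}),\qquad \ell_-=\min(a+\mathbf 1_{a^{\rm out}=0}).$$

**Theorem 2.** *Assume that the pairs appearing in each case below have joint power-law tails, with indices $j$ not all zero. Then $p_c=0$, $V^\pm=p^{v_\pm+o(1)}$ and $W^\pm=p^{w_\pm+o(1)}$, where $w_\pm=(1-j_q^\pm)v_\pm$.*

*(i) In node percolation,*

$$v_\pm=\min\Big\{\frac n{j_q^\pm},\ \min_a\frac{a+1-j_a^\pm}{1-(1-j_q^\pm)(1-j_a^\pm)}\Big\},\tag{10}$$

$$\begin{aligned}\beta_R^\pm&=1+v_\pm,&\beta_R&=1+v_++v_--J_q(v_+,v_-),\\ \beta_S^\pm&=\ell_\pm+w_\pm,&\beta_S&=1+w_++w_-+\min\big\{n,\ \min_a[a+1-J_a(1+w_+,1+w_-)]\big\}.\end{aligned}\tag{11}$$

*(ii) In hyperedge percolation, $v_\pm=[1-(1-j_q^\pm)(1-j_m^\pm)]^{-1}$ and*

$$\begin{aligned}\beta_R^\pm&=v_\pm,&\beta_R&=v_++v_--J_q(v_+,v_-),\\ \beta_S^\pm&=1+w_\pm,&\beta_S&=1+w_++w_--J_m(w_+,w_-).\end{aligned}\tag{12}$$

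Equation 10 describes a competition among anchor classes. Each extra anchor costs a factor $p$, which a heavier cardinality tail can offset.

We measure the failure of additivity by $\Delta_R=\beta_R^++\beta_R^--\beta_R$ and $\Delta_S=\beta_S^++\beta_S^--\beta_S$.

**Corollary 3.** *For node percolation with uniform anchors, $0\le\theta<1$, the pairs attained under the hypotheses of Theorem 2 are exactly those with*

$$\Delta_R\ge1,\qquad\Delta_S\ge0,\qquad1<\Delta_R+\Delta_S\le2.\tag{13}$$

*Maximally correlated power laws have $\Delta_R+\Delta_S=2$. For hyperedge percolation, with any anchors, the same holds with $R$ and $S$ exchanged.*

The region in Eq. 13 is a triangle with one corner removed. That corner, $(\Delta_R,\Delta_S)=(1,0)$, is the law proposed in (9). Table 1 gives the corrected exponents.

**Table 1. Maximally correlated power laws with uniform anchors and vanishing threshold.** Here $\gamma_q,\gamma_m$ are the degree and cardinality exponents, $\alpha_q=\min(\gamma_q-2,1)$ and $\alpha_m=\min(\gamma_m-2,1)$. For node percolation with $\theta>0$, set $\alpha_m=1$. We require $d=1-\alpha_q\alpha_m>0$, and $m_0$ is the least value of $m^{\rm in}+m^{\rm out}$.

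| Damage | $\beta_R^\pm$ | $\beta_S^\pm$ | $\beta_R=\beta_S$ |
|---|---|---|---|
| Nodes, $\theta<1$ | $1+\alpha_m/d$ | $1/d$ | $(1+\alpha_m)/d$ |
| Nodes, $\theta=1$ | $(m_0-\alpha_q)/d$ | $(m_0-\alpha_q)/d$ | $2(m_0-\alpha_q)/d-m_0$ |
| Hyperedges | $1/d$ | $1+\alpha_q/d$ | $(1+\alpha_q)/d$ |

The main discrepancy can be checked directly. The relation $\Delta_R=1$ amounts to $R\approx pV^+V^-$. Under maximal correlation $V^+=V^-=V$, and nodes of degree above $1/V$ alone contribute order $pV^{\gamma_q-1}$ to $R$ in Eq. 2. For $\gamma_q<3$ this is much larger than $pV^2$.

For node percolation with $\gamma_q=5/2$ and $0<\theta<1$, we obtain $(\beta_R^\pm,\beta_R,\beta_S^\pm,\beta_S)=(3,4,2,4)$, whereas Table 2 of (9) gives $(2,3,1,2)$. That paper also reports the fitted values $\beta_R^\pm\approx1.88$ and $\beta_R\approx2.91$ at $\gamma=5/2$, without specifying which tail is heavy. These are close to our values $(2,3)$ for $\theta=0$, $\gamma_m=5/2$, $\gamma_q>3$. In that case the two theories differ in the exponents of $S$, for which no fit was reported.

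## DISCUSSION

Additivity holds at every positive threshold because a typical HGSCC node then has one incoming and one outgoing connection to the giant. At a vanishing threshold, hubs or large hyperedges can have many of each. The function $J$ measures this saturation, and it depends on the joint tail as well as the marginals.

Nonuniform anchors have a separate effect. The weight $p_N^a$ makes the tail of the functioning hyperedges depend on the amount of damage. Degree-biased damage is known to shift tail exponents (13), but here the damage is uniform and the shift is set by the threshold itself. Transitions of infinite order are familiar from growing networks and hypergraphs, with singularities $\exp(-C/\sqrt\varepsilon)$ (14, 15). Equation 8 has a different form and arises in a static ensemble.

Our results concern the infinite-size limit, with anchor roles independent of node degree. We do not treat finite-size scaling, or vanishing thresholds for which all indices $j$ are zero, such as the marginal case $\gamma=3$.

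## MATERIALS AND METHODS

### Construction of the ensemble

For each number $N$ of nodes, fix lists of degrees and hyperedge types with matching stub totals. Their empirical laws and first moments converge to those of $P$ and $Q$, so that $\langle q^{\rm in}\rangle\langle m^{\rm in}\rangle=\langle q^{\rm out}\rangle\langle m^{\rm out}\rangle$. Out-stubs are matched uniformly to input slots, and in-stubs to output slots, with repeated incidences allowed.

The damaged factor graph consists of intact nodes and functioning hyperedges. Its largest strongly connected component is the HGSCC. The HGOUT is the set reachable from it, and the HGIN is the set that reaches it. We take $N\to\infty$ before $p\downarrow p_c$.

### Elementary estimates

Write $x\wedge y=\min(x,y)$. Uniformly in $k\ge1$ and $x\in(0,1]$,

$$g_k(x)\asymp1\wedge kx,\qquad1-\frac{g_k(x)}{kx}=\frac1k\sum_{i=0}^{k-1}g_i(x)\asymp1\wedge(k-1)x.\tag{14}$$

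A hyperedge of given type functions with probability $p_Hp_N^a$. Given that it does, its two sides are independent, and

$$\mathbb E\,g_{\tilde m^{\rm in}}(x)=1-(1-x)^{a^{\rm in}}(1-p_Nx)^{m^{\rm in}-a^{\rm in}}\asymp1\wedge\mu^{\rm in}x.\tag{15}$$

These estimates follow from $1-e^{-\sum x_i}\le1-\prod(1-x_i)\le\sum x_i$.

## REFERENCES

1. M. E. J. Newman, S. H. Strogatz, D. J. Watts, *Phys. Rev. E* **64**, 026118 (2001).
2. S. N. Dorogovtsev, J. F. F. Mendes, A. N. Samukhin, *Phys. Rev. E* **64**, 025101(R) (2001).
3. R. Cohen, D. ben-Avraham, S. Havlin, *Phys. Rev. E* **66**, 036113 (2002).
4. N. Schwartz, R. Cohen, D. ben-Avraham, A.-L. Barabási, S. Havlin, *Phys. Rev. E* **66**, 015104(R) (2002).
5. H. Hooyberghs, B. Van Schaeybroeck, J. O. Indekeu, Percolation on bipartite scale-free networks, arXiv:1001.1225.
6. F. Radicchi, C. Castellano, *Nat. Commun.* **6**, 10196 (2015).
7. G. Bianconi, S. N. Dorogovtsev, *Phys. Rev. E* **109**, 014306 (2024).
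8. G.-G. Ha, I. Neri, A. Annibale, Connected components in networks with higher-order interactions, arXiv:2504.03060.
9. Y. Sun, X. Liu, G. Bianconi, Directionality and node heterogeneity reshape criticality in hypergraph percolation, arXiv:2601.20726.
10. H. Jang, B. Min, G. Bianconi, $(k,n)$-core percolation on hypergraphs with anchor nodes, arXiv:2608.25560.
11. W. Liu, Y. Zeng, X. Liu, G. Bianconi, Directed extended-range percolation, arXiv:2605.22646.
12. J. L. Wadsworth, J. A. Tawn, *Bernoulli* **19**, 2689 (2013).
13. H. Hooyberghs *et al.*, Biased percolation on scale-free networks, arXiv:0908.3786.
14. D. S. Callaway, J. E. Hopcroft, J. M. Kleinberg, M. E. J. Newman, S. H. Strogatz, *Phys. Rev. E* **64**, 041902 (2001).
15. P. L. Krapivsky, Randomly growing uniform hypergraphs, arXiv:2611.14824.
16. C. Cooper, A. Frieze, *Combin. Probab. Comput.* **13**, 319 (2004).
17. X. S. Cai, G. Perarnau, The giant component of the directed configuration model revisited, arXiv:2004.04998.
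18. R. van der Hofstad, M. Pandey, Are giants in random digraphs 'almost' local?, arXiv:2403.02137.
19. R. van der Hofstad, S. Janson, M. Luczak, *Random Struct. Algorithms* **55**, 3 (2019).

# Supplementary Materials

## S1. Derivation of the ensemble equations

### Fixed points

Write Eq. 1 as $W=f(V)$ and $V=H(W)$, and put $F=H\circ f$. For $0<p<1$, the map $F$ is increasing, concave, analytic on $(0,1)$ and jointly continuous in $(V,p)$. It satisfies $F(0)=0$, $F'(0+)=\Lambda$ and $F(1)<1$.

The ratio $F(V)/V$ is nonincreasing. It cannot equal one on an interval, since analyticity would then give $F(1)=1$. Hence a positive fixed point exists exactly when $\Lambda>1$. It is unique, with $F(V)>V$ below it and $F(V)<V$ above it, and so it is continuous in $p$. Stub balance gives the same $\Lambda$ for the backward map.

### Convergence of the component sizes

We adapt the standard argument for directed graphs (16–18). Convergence of first moments implies that any $o(N)$ vertices of the factor graph carry $o(N)$ stubs. Therefore balls of fixed radius have $o(N)$ vertices, and the balls around two random vertices converge to independent branching trees.

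On such a tree, let $V^+$ be the probability that a given in-stub of an intact node ends an infinite directed path. Let $W^+$ be the probability that an intact node, chosen through an out-stub, has such an in-stub. Different stubs of an intact node are independent, which gives the first part of Eq. 1. Choosing a uniform output slot and conditioning its node to be intact gives the second. Iterating from $V=1$ imposes ever longer paths and selects the largest solution. Equation 2 then gives the probabilities of an infinite backward path, or of infinite paths in both directions.

Let $\mathcal O_h$ be the set of vertices whose forward exploration is still alive after $h$ generations. Define $\mathcal I_h$ in the same way backward. As $N\to\infty$ and then $h\to\infty$, the densities of $\mathcal I_h$, $\mathcal O_h$ and $\mathcal I_h\cap\mathcal O_h$ converge in probability to the values in Eq. 2. A vertex outside $\mathcal O_h$ reaches only $o(N)$ vertices, and a vertex outside $\mathcal I_h$ is reached by only $o(N)$. This gives the upper bounds for any strongly connected component of linear size and its in- and out-sets. It also excludes such a component when $\Lambda\le1$.

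Now let $\Lambda>1$, and take independent uniform vertices $x\in\mathcal O_h$ and $y\in\mathcal I_h$. Their unexplored ("open") stubs form, in the limit, Galton–Watson processes of mean $\Lambda$. For any $L$, both have at least $L$ open stubs with probability tending to one as $h\to\infty$.

Continue from $x$ one stub at a time. Reveal the hyperedge attached to the stub and, if it has at most $K$ members, reveal them all. If these vertices are new and the hyperedge functions, open the out-stubs of its intact outputs of degree at most $K$. For large $K$, monotone convergence makes the limiting mean number of new stubs exceed one. During $o(N)$ steps, the law of each step is within $o(1)$ of its limit. The number of open stubs thus has bounded increments and uniformly positive drift. By Azuma's inequality it is at least $cN^{2/3}$ after $N^{2/3}$ steps, except with a probability that vanishes as $L\to\infty$.

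Do the same backward from $y$. Each exploration hits a given open stub of the other with probability $O(N^{-1/3})$, so it removes a negligible fraction of them. Finally, process $c'N^{2/3}$ more forward stubs, with $c'$ small. Each leads through a functioning hyperedge to an open backward stub with conditional probability at least $c''N^{-1/3}$. Hence $x$ reaches $y$ with probability tending to one.

The set $\mathcal I_h\cap\mathcal O_h$ has density bounded away from zero. By averaging, one of its vertices reaches almost all of $\mathcal I_h$ and is reached from almost all of $\mathcal O_h$. Its component gives the matching lower bounds. ∎

## S2. Critical indices at a positive threshold

### Proof of Theorem 1(i)

Monotone convergence gives $\Lambda(p_c)\le1$. Any limit point of $V^\pm$ as $p\downarrow p_c$ is a fixed point at $p_c$, so it is zero.

Since $p_c>0$, Eq. 3 forces $\langle q^{\rm in}q^{\rm out}\rangle<\infty$. We have $g_k(x)/x\le k$, with limit $k$ as $x\to0$. Dominated convergence therefore gives $W^\pm\asymp V^\pm$ and

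$$R^+\sim p_N\langle q^{\rm in}\rangle V^+,\qquad R^-\sim p_N\langle q^{\rm out}\rangle V^-,\qquad R\sim p_N\langle q^{\rm in}q^{\rm out}\rangle V^+V^-.$$

This proves Eq. 5. For $k\ge1$ we have $x\le g_k(x)\le kx$. Hence $S^\pm\asymp W^\pm$, and by Eq. 1,

$$\Pr(\tilde m^{\rm in}\tilde m^{\rm out}>0)\,W^+W^-\le S\le\langle\tilde m^{\rm out}g_{\tilde m^{\rm in}}(W^+)\rangle W^-=p_N\langle m^{\rm out}\rangle V^+W^-.$$

So $S\asymp R$, even if $\Lambda=\infty$ above the threshold. ∎

### Proof of Theorem 1(ii)

We use truncated moments, as is done for barely supercritical branching processes in (19), and drop the label "+". The function $\Lambda(p)$ is a nonconstant power series with nonnegative coefficients that converges beyond $p_c$. Thus $\Lambda(p_c)=1$ and $\Lambda-1\asymp\varepsilon$.

Write $f(V)=f'(0)V(1-d_f)$ and $H(W)=H'(0)W(1-d_H)$. At the fixed point $\Lambda(1-d_f)(1-d_H)=1$, so $\varepsilon\asymp d_f+d_H$. By Eq. 14 and $W\asymp V$,

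$$d_f\asymp D_q(V):=\langle q^{\rm in}q^{\rm out}[1\wedge(q^{\rm in}-1)V]\rangle,\qquad d_H\asymp L_p(V):=\langle p_N^am^{\rm in}m^{\rm out}[1\wedge(m^{\rm in}-1)V]\rangle.$$

In the second estimate we replaced $\tilde m$ by $m$. The upper bound uses $\tilde m\le m$. For the lower bound, $\mu^{\rm out}\ge p_Nm^{\rm out}$, and a functioning hyperedge with $m^{\rm in}\ge2$ has $\tilde m^{\rm in}\ge\max(2,p_Nm^{\rm in}/2)$ with probability bounded below.

Fix $p_1\in(p_c,\rho\wedge1)$ and write $p=p_c^{1-u}p_1^u$, so that $u=O(\varepsilon)$. Hölder's inequality gives

$$L_{p_c}\le L_p\le L_{p_c}^{1-u}L_{p_1}^u\le CL_{p_c}^{1-u}.$$

With $D=D_q+L_{p_c}$, we conclude that

$$\ln\varepsilon\sim\ln D(V).\tag{S1}$$

The function $D$ is not identically zero, since otherwise $F$ would be the identity at $p_c$. By concavity, $D(x)\ge cx$. For $0\le s<\sigma$, the inequality $1\wedge y\le y^s$ gives $D(x)\le Cx^s$. Conversely, $D(x)\le Cx^s$ implies $\tau(k)=O(k^{-s})$, so the moments in Eq. 4 are finite below order $s$. Hence

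$$\liminf_{x\to0}\frac{\ln D(x)}{\ln x}=\sigma.$$

By continuity $V$ takes all small values as $\varepsilon\downarrow0$, so Eq. S1 gives $\limsup\ln V/\ln\varepsilon=1/\sigma$.

Finally, $D(x)=x\int_0^{1/x}\tau(k+1)\,dk$. If $\tau(k)=k^{-s+o(1)}$, then $D(x)=x^{\min(s,1)+o(1)}$ and the limit exists. ∎

## S3. Transitions of infinite order

### Proof of Theorem 1(iii)

Here $p_c=\rho<1$. Let $\Lambda_a$ be the contribution to $\Lambda$ of hyperedges with $a$ anchors. It is a polynomial in $p$ of degree at most $a+1$ with nonnegative coefficients, so

$$\Lambda_a(p)\le(p/\rho)^{a+1}\Lambda_a(\rho)\qquad(p\ge\rho).\tag{S2}$$

Hyperedges with more than $L$ anchors contribute at most $p^L$ to $H$. Bounding the other terms by their linearizations and dividing by $V$, we get, for every integer $L$,

$$1\le\sum_{a\le L}\Lambda_a(p)+\frac{p^L}V.\tag{S3}$$

Suppose $\Lambda(\rho)<1$ and take $L=\lceil C/\varepsilon\rceil$. The factors in Eq. S2 stay bounded for $a\le L$. By dominated convergence, the sum in Eq. S3 tends to $\Lambda(\rho)$. Thus $V=O(p^{C/\varepsilon})$. Since $p\to\rho<1$ and $C$ is arbitrary, the stated bound holds for $V$.

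Now suppose $\Lambda(\rho)=1$, and assume that $V\ge\varepsilon^b$ for some $b$ and all small $\varepsilon$. Choose $\varepsilon=e^{-cL}$ with $0<bc<\ln(1/\rho)$. Then $p^L/V$ and $(p/\rho)^{L+1}-1$ are exponentially small in $L$. By Eqs. S2 and S3, so is $\sum_{a>L}\Lambda_a(\rho)$. Since $\mu^{\rm in}\mu^{\rm out}\ge\rho^2m^{\rm in}m^{\rm out}$, the series defining $\rho$ would converge beyond $\rho$, a contradiction.

Part (i) transfers both conclusions to all order parameters. ∎

### Derivation of Eqs. 7 and 8

In the example, $\Lambda_k(p)\asymp z\,k^{-\eta}(p/\rho)^k$ for $p$ bounded away from zero, and $\Lambda$ is proportional to $z$. This gives the statements about $p_c$. For $z>z_*$ we have $\tau(x)=x^{-\log_2(\rho/p_c)+o(1)}$, so Eq. 7 follows from Theorem 1.

For $z<z_*$, put $\delta=\ln(p/\rho)\sim\varepsilon/\rho$ and $K=\log_2(1/W)$. Theorem 1(iii) gives $\delta K\to\infty$. Since $W=1-e^{-zV}\sim zV$, Eqs. 1 and 15 give

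$$\sum_k\Lambda_k(p)\,t_k\to1,\qquad t_k=\frac{\mathbb E\,g_{\tilde m^{\rm in}}(W)}{\mu^{\rm in}W}\asymp1\wedge2^{K-k},$$

where $t_k\le1$ and $t_k\to1$ at fixed $k$. By Eq. S2 and dominated convergence, the sum over $k\le1/\delta$ tends to $z/z_*<1$. The remaining sum therefore has a positive finite limit, and

$$1\asymp\sum_{k>1/\delta}k^{-\eta}e^{\delta k}(1\wedge2^{K-k})\asymp\delta^{\eta-1}\int_1^{\delta K}x^{-\eta}e^x\,dx+K^{-\eta}e^{\delta K}\asymp\delta^{\eta-1}(\delta K)^{-\eta}e^{\delta K}.$$

Taking logarithms gives $\delta K\sim(\eta-1)\ln(1/\delta)$. Since $R^+\asymp2^{-K}$, and the backward calculation is the same, Eq. 8 follows. ∎

## S4. Critical indices at a vanishing threshold

### Truncated mixed moments

For $A,B\ge1$, put $T(A,B)=\langle(X^{\rm in}\wedge A)(X^{\rm out}\wedge B)\rangle$. All our pairs are integer valued and have $T(1,1)>0$.

**Lemma.** *For a joint power-law tail and $0<x,y<\infty$,*

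$$T(k^{x+o(1)},k^{y+o(1)})=k^{J(x,y)+o(1)},\qquad T(k,\infty)=k^{j^++o(1)},\qquad0\le j^+<1.$$

*Moreover $J(x,y)\le j^+x$, and the conditions $J(x,y)>0$, $j^+>0$ and $j^->0$ are equivalent.*

*Proof.* Multiplying one cutoff by $c\ge1$ multiplies $T$ by a factor in $[1,c]$, so the $o(1)$ terms in the cutoffs can be dropped. We have

$$T(A,B)=\int_0^A\!\!\int_0^B\Pr(X^{\rm in}\ge\xi,\ X^{\rm out}\ge\xi')\,d\xi'\,d\xi.$$

The rectangle $[0,k^s]\times[0,k^t]$ gives the lower bound $k^{s+t-I(s,t)+o(1)}$. For the upper bound, cover the domain by finitely many cells $[k^s,k^{s+h}]\times[k^t,k^{t+h}]$, with $s\le x$ and $t\le y$ multiples of $h$. Extend the first row and column down to zero. Each cell contributes at most $k^{s+t+2h-I(s,t)+o(1)}$. Letting $h\to0$ proves the first formula.

Suppose the moments of order $1+\zeta$ are finite, with $0<\zeta<1$. Then

$$T(k,\infty)-T(k,k^y)\le k\langle X^{\rm out}\mathbf 1_{X^{\rm out}>k^y}\rangle\le Ck^{1-\zeta y}.$$

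So $T(k,\infty)=k^{J(1,y)+o(1)}$ for every $y\ge1/\zeta$, which proves the second formula. Markov's inequality gives $I\ge(1+\zeta)\max(s,t)$, and hence $j^+\le1-\zeta$.

By its definition, $I$ is homogeneous of degree one. This gives $J(x,y)\le j^+x$. It also shows that each positivity condition holds exactly when $s+t>I(s,t)$ somewhere. ∎

### Proof of Theorem 2

A positive index $j$ makes the corresponding mixed moment infinite, so $p_c=0$. By Eq. 14,

$$f(V)\asymp V\,T_q(1/V,\infty),\qquad R^\pm\asymp p_NV^\pm,\qquad R\asymp p_NV^+V^-\,T_q(1/V^+,1/V^-).\tag{S4}$$

**Node percolation.** For $x,y\in[0,1]$, define

$$G(x,y)=\langle p^{a-1}(\mu^{\rm in}\wedge1/x)(\mu^{\rm out}\wedge1/y)\rangle.$$

Equation 15 gives

$$H(W)\asymp W\,G(W,0),\qquad S\asymp pW^+W^-G(W^+,W^-),\qquad S^+\asymp W^+\langle p^a(\mu^{\rm in}\wedge1/W^+)\rangle.\tag{S5}$$

We claim that, uniformly for $p\le1/2$,

$$G(x,y)\asymp p^n+\sum_a\Pr(a)\,p^{a+1}\,T_a\Big(\frac1{px},\frac1{py}\Big).\tag{S6}$$

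To see this, use on each side of the hyperedge the bounds

$$p\Big(m^{\rm in}\wedge\frac1{px}\Big)\le\mu^{\rm in}\wedge\frac1x\le a^{\rm in}+p\Big(m^{\rm in}\wedge\frac1{px}\Big).$$

The left inequality bounds $G$ below by the sum in Eq. S6. Also, $\mu^{\rm in}\wedge1/x$ is at least $1$ if $a^{\rm in}>0$, and at least $p$ otherwise. A type attaining $n$ therefore gives $G\ge cp^n$.

The right inequality bounds $G$ above by the same sum plus

$$\langle p^{a-1}a^{\rm in}a^{\rm out}+p^aa^{\rm in}m^{\rm out}+p^aa^{\rm out}m^{\rm in}\rangle.$$

Every nonzero term here has a power of $p$ that is at least $n$. Since $a^22^{-a}$ is bounded and the cardinalities have finite means, this average is $O(p^n)$. That proves Eq. S6. The same bounds applied to one side give $S^\pm\asymp p^{\ell_\pm}W^\pm$.

The terms with $a>L$ in Eq. S6 total at most $p^{L+1}\langle m^{\rm out}\rangle/x$. If $x$ is bounded below by a fixed power of $p$, this is $O(p^n)$ for a fixed large $L$. Only finitely many anchor classes then matter, and the Lemma applies to each of them.

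Now test the forward map at $V=p^u$, with $u>0$ fixed. Equations S4–S6 give $F(p^u)/p^u=p^{E(u)+o(1)}$, where

$$E(u)=\min\Big\{n-j_q^+u,\ \min_a\Big(a+1-j_a^+-\big[1-(1-j_q^+)(1-j_a^+)\big]u\Big)\Big\}.$$

This is positive for $u<v_+$ and negative for $u>v_+$, with $v_+$ as in Eq. 10. For small $p$, section S1 then gives $V^+<p^u$ in the first case and $V^+>p^u$ in the second. Hence $V^+=p^{v_++o(1)}$, and Eq. S4 gives $w_+$. The backward direction is identical. Substituting into Eqs. S4–S6 and applying the Lemma gives Eq. 11.

**Hyperedge percolation.** No anchor fails, so

$$H(W)\asymp pW\,T_m(1/W,\infty),\qquad S^\pm\asymp pW^\pm,\qquad S\asymp pW^+W^-T_m(1/W^+,1/W^-).$$

Thus $F(p^u)=p^{1+(1-j_m^+)(1-j_q^+)u+o(1)}$. The same comparison gives $v_\pm$, and the Lemma gives Eq. 12. ∎

### Proof of Corollary 3 and Table 1

For uniform $\theta<1$, anchor-free hyperedges have positive probability, so $n=\ell_\pm=1$. If $\theta>0$, the cardinalities conditioned on $a$ have exponential tails, so every $J_a$ vanishes. If $\theta=0$, only $a=0$ occurs. In both cases the class $a=0$ attains the minima in Eqs. 10 and 11. Therefore

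$$\Delta_R-1=J_q(v_+,v_-),\qquad\Delta_S=J_0(1+w_+,1+w_-),\qquad j_q^+v_++j_0^+(1+w_+)=1,$$

where the last identity is $E(v_+)=0$. By the Lemma, the two values of $J$ are nonnegative, their sum is at most one, and at least one is positive. This is Eq. 13. For hyperedge percolation the same argument applies to

$$\Delta_S-1=J_m(w_+,w_-),\qquad\Delta_R=J_q(v_+,v_-),\qquad j_m^+w_++j_q^+v_+=1.$$

To attain every point, fix $r\ge1$ and $j\in[0,1)$. Let $Z$ be a positive integer variable with $\Pr(Z\ge k)\asymp k^{-(1+r-j)}$. Take the pair $(Z,\lceil Z^r\rceil)$ or its reverse, each with probability $1/2$. Then

$$I(s,t)=(1+r-j)\min\{\max(s,t/r),\ \max(t,s/r)\},$$

which gives $j^\pm=j$ and $J(x,x)=jx/r$. Use such laws for both degrees and cardinalities, with $\theta=0$, a common $r$, and indices $(j_q,j_0)\ne(0,0)$. For node percolation,

$$(\Delta_R-1,\Delta_S)=\frac{(\lambda,\,1-\lambda)}r,\qquad\lambda=\frac{j_q(1-j_0)}{j_q+j_0-j_qj_0}.$$

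Since $\lambda$ ranges over $[0,1]$ and $r$ over $[1,\infty)$, the whole region is covered. Exchanging the two laws does the same for hyperedge percolation.

A maximally correlated power law has $I=(\gamma-1)\max(s,t)$. Hence $j^\pm=j=\max(3-\gamma,0)$ and $J(x,y)=j\min(x,y)$. As $v_+=v_-$, the upper bound in Eq. 13 is attained. Substituting into Theorem 2 gives the first and third rows of Table 1. For $\theta=1$, every $J_a$ vanishes, $n=m_0-1$ and $\ell_\pm=m_0$, which gives the second row. ∎
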